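\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{rmrk}[thrm]{Remark}
\newtheorem{dfn}[thrm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\Hm}{\mathcal H^{n-1}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\D}{\operatorname{div}}
\newcommand{\osc}{\operatorname*{osc}}

\begin{document}

\title[Sharp conditions for the strong minimum principle]{Sharp conditions for the Harnack inequality and the strong minimum principle for some non-homogeneous equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $p(x)$-Laplace equation is the model for the non-homogeneous equations of Julin and Arya, whose Harnack inequalities are designed to quantify the strong minimum principle. We show that this principle is false for H\"older continuous exponents, and we find the exact thresholds for its validity. It holds for all exponents with a given log-H\"older modulus of continuity $\omega$ if and only if $\int_0 dr/\omega(r)=\infty$. Otherwise there is a smooth nonnegative solution which vanishes exactly on a half-space, already in the plane. The principle also holds for every exponent in $W^{1,q}$ with $q>n-1$, continuous or not, and it fails for $q=n-1$ when $n\ge3$. Both positive results come with a Harnack inequality. For the parabolic equations of Arya we obtain a Harnack inequality with a fixed time lag and the exact criterion for extinction in finite time.
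\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and the statement of the main results}

We study the Harnack inequality and the strong minimum principle for equations whose solutions cannot be multiplied by constants. Our main object is
\begin{equation}\label{maineq}
\D \A(x,Du)=0
\end{equation}
in a domain $\Omega\subset\R^n$, $n\ge2$, where $\A$ is a Carath\'eodory function. We assume that there are a measurable \emph{exponent} $p$ and constants $p^\pm$, $\Lambda$ such that
\begin{enumerate}
\item[(A1)] $1<p^-\le p(x)\le p^+<\infty$;
\item[(A2)] $\A(x,\xi)\cdot\xi\ge|\xi|^{p(x)}$ and $|\A(x,\xi)|\le\Lambda|\xi|^{p(x)-1}$.
\end{enumerate}
The prototype is the $p(x)$-Laplace equation
\begin{equation}\label{plap}
\D\big(|Du|^{p(x)-2}Du\big)=0.
\end{equation}
For Lipschitz $p$ it takes the non-divergence form
\begin{equation}\label{nondiv}
\Delta u+(p-2)\frac{D^2u\,Du\cdot Du}{|Du|^2}+\log|Du|\,Dp\cdot Du=0 .
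\end{equation}
This is a uniformly elliptic equation with a drift bounded by $\phi(|Du|)$, where $\phi(s)=Cs(1+|\log s|)$. It is the example behind Julin's work \cite{J} on nonlinear drifts and its parabolic continuation by Arya \cite{A} and Arya--Julin \cite{AJ}. When $p$ is rougher, the drift in \eqref{nondiv} need not be a function. We ask how rough $p$ may be before the strong minimum principle is lost.

We say that the \emph{strong minimum principle} holds if every nonnegative supersolution of \eqref{maineq} in $\Omega$ either vanishes identically or is locally bounded away from zero. A \emph{modulus} is a continuous, strictly increasing, concave function $\omega$ on $[0,\infty)$ with $\omega(0)=0$ which satisfies the usual log-H\"older condition
\begin{equation}\label{logH}
\sup_{0<r\le1}\omega(r)\log(e/r)<\infty .
\end{equation}
The exponent has modulus $\omega$ if $|p(x)-p(y)|\le\omega(|x-y|)$ for all $x,y$.

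\begin{rmrk}
In the results on \eqref{maineq}, a constant is called universal if it depends only on $n$, $p^\pm$, $\Lambda$ and the regularity assumed for $p$. The latter means either $\omega$, or $q$ and $\|Dp\|_{L^q}$.
\end{rmrk}

\subsection*{Statement of the main results}
The first theorem identifies the admissible moduli of continuity.

\begin{thrm}\label{thm:mod}
Let $n\ge2$ and let $\omega$ be a modulus.
\begin{enumerate}[(i)]
\item If
\begin{equation}\label{osgood}
\int_0^1\frac{dr}{\omega(r)}=\infty,
\end{equation}
then the strong minimum principle holds whenever $p$ has modulus $\omega$.
\item If \eqref{osgood} fails, then for all $p_0\in(1,\infty)$ and $\ve>0$ there are an exponent $p$ in $B_1$, with modulus $\omega$ and $|p-p_0|\le\ve$, and a solution $u\in C^\infty(B_1)$ of \eqref{plap} such that
\[
u>0\ \text{ in } B_1\cap\{x_n>0\},\qquad u=0\ \text{ in } B_1\cap\{x_n\le0\}.
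\]
\end{enumerate}
\end{thrm}

\begin{rmrk}
For $\omega(r)\sim r\log^\gamma(1/r)$ the principle holds exactly when $\gamma\le1$. In particular it fails for an exponent that belongs to $C^\alpha$ for every $\alpha<1$. The same example shows that Hopf's lemma and unique continuation from open sets fail for such exponents, even in the plane.
\end{rmrk}

The second theorem identifies the admissible Sobolev classes. The threshold lies below the dimension, so that continuity of $p$ is not needed.

\begin{thrm}\label{thm:sob}
\begin{enumerate}[(i)]
\item Let $n\ge2$. The strong minimum principle holds whenever $p\in W^{1,q}_{\rm loc}(\Omega)$ for some $q>n-1$.
\item Let $n\ge3$. There are a log-H\"older continuous exponent $p\in W^{1,n-1}(B_1)$ and a nonnegative solution $u\in C^\infty(B_1)$ of \eqref{plap} whose zero set is a diameter of $B_1$.
\end{enumerate}
\end{thrm}

Both positive statements are quantified by a Harnack inequality. Write $Q_r=(-r,r)^n$. Given a modulus $\omega$, put
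\begin{equation}\label{phiomega}
r(w)=\sup\{r\in[0,1]: w\,\omega(r)\le1\},\qquad \phi_\omega(t)=\frac{t}{r(\log(e/t))}\qquad(w\ge1,\ 0<t\le1).
\end{equation}

\begin{thrm}\label{thm:har}
Let $u$ be a solution of \eqref{maineq} in $Q_2$ with $0\le u\le1$, and let $m=\inf_{Q_1}u$, $M=\sup_{Q_1}u$. The following hold with a universal constant $C$.
\begin{enumerate}[(i)]
\item If $p$ has modulus $\omega$, then $\displaystyle\int_m^M\frac{dt}{\phi_\omega(t)}\le C$.
\item If $p\in W^{1,q}(Q_2)$ with $q>n-1$, then $M\le C\,m^{1/C}$.
\end{enumerate}
\end{thrm}

\begin{rmrk}
By Fubini's theorem,
\begin{equation}\label{fubini}
\int_0^1\frac{dt}{\phi_\omega(t)}=\int_1^\infty r(w)\,dw=\int_0^1\Big(\frac1{\omega(r)}-1\Big)_+dr .
\end{equation}
So (i) quantifies the strong minimum principle for every modulus for which the principle is true. One may regard $\phi_\omega$ as the effective drift of a rough exponent. It is comparable to $t\log^{1/\alpha}(e/t)$ when $\omega(r)=r^\alpha$. Other bounded solutions are covered by dividing by $\sup u$, at the price of changing $\Lambda$.
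\end{rmrk}

The last theorem concerns the parabolic class of \cite{A}, that is, continuous viscosity solutions of
\begin{equation}\label{par}
P^-(D^2u)-u_t\le\phi(|Du|),\qquad P^+(D^2u)-u_t\ge-\phi(|Du|).
\end{equation}
Here $P^\pm$ are Pucci's operators with constants $\lambda\le\Lambda$, and $\phi(s)=s\eta(s)$ obeys the conditions of \cite{A}. Namely, $\phi$ is increasing and locally Lipschitz on $(0,\infty)$; $\eta\ge1$ is nonincreasing on $(0,1)$ and nondecreasing on $[1,\infty)$; $\eta(st)\le\Lambda_0\eta(s)\eta(t)$; and $s\eta'(s)\log\eta(s)/\eta(s)\to0$ as $s\to\infty$.

\begin{thrm}\label{thm:par}
Let $u\ge0$ satisfy \eqref{par} in $Q_2\times(-4,0]$, and let $M=\sup_{Q_1\times[-3,-2]}u$ and $m=\inf_{Q_1\times[-1,0]}u$. Then
\begin{equation}\label{parhar}
\int_m^M\frac{s\,ds}{\phi(s)^2}\le C(n,\lambda,\Lambda,\phi).
\end{equation}
In particular, $m=0$ forces $M=0$ if $\int_0^1 s\,\phi(s)^{-2}ds=\infty$. If this integral is finite, then \eqref{par} has a classical solution in $Q_2\times\R$ which is positive for $t<0$ and zero for $t\ge0$.
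\end{thrm}

We now place these results among earlier ones. Under \eqref{logH}, Alkhutov \cite{Al} proved for bounded nonnegative solutions that
\[
\sup_{B_R}u\le C\big(\inf_{B_R}u+R\big);
\]
see also \cite{HKL} and the survey \cite{HHLN}. Because of the additive term, this inequality does not yield the strong minimum principle. Fan, Zhao and Zhang \cite{FZZ} proved that principle for $p\in C^1$ by a barrier argument. Julin \cite{J} proved the inequality $\int_m^M ds/\phi(s)\le C$ for equations with nonlinear drift, and deduced a power type Harnack inequality for \eqref{plap} with $C^1$ exponents.

The closest earlier work is that of Harjulehto, H\"ast\"o, Latvala and Toivanen \cite{HHLT}. They proved the strong minimum principle for quasisuperminimizers under an integral condition on the modulus which allows slightly less than Lipschitz continuity. Theorem \ref{thm:mod}(i) is a result of the same kind, and we claim no priority for it. To our knowledge it was open whether the principle holds for H\"older or log-H\"older exponents. Theorem \ref{thm:mod}(ii) answers this question and shows that an integral condition is necessary. Theorem \ref{thm:sob} gives a second and independent threshold, and Theorem \ref{thm:har}(ii) carries Julin's estimate, for bounded solutions, from $C^1$ down to that threshold. We do not decide the endpoint $q=1$ in the plane.

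For \eqref{par}, intrinsic Harnack inequalities were proved in \cite{A,AJ}. The global estimate in \cite{AJ} has the elliptic integrand $1/\phi$, with waiting times that depend on the solution. Theorem \ref{thm:par} shows what the integrand becomes when the time lag is fixed. For $\eta(s)\sim|\log s|^\gamma$ near zero, extinction is possible exactly when $\gamma>1/2$; the example in \cite{A} has $\gamma=2$. This theorem is much easier than the others, since \eqref{parhar} is obtained by iterating a result of \cite{AJ}.

\medskip

The proofs rest on one observation. At the level $u\approx e^{-w}$, equation \eqref{plap} resembles an equation with the weight $e^{-wp(x)}$. This weight is nearly constant on balls of radius $r(w)$. That radius is comparable to $u/\phi_\omega(u)$, and it plays the part of the intrinsic scale of \cite{A}. Crossing one such ball increases $w$ by at most a constant, which leads to \eqref{osgood}.

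To show that this loss really occurs, we let $p$ oscillate across thin parallel layers. Poorly conducting layers alternate with well conducting ones, and the latter carry the flux away sideways. Layered constructions are familiar from the counterexamples of Pli\'s \cite{P} and Miller \cite{Mi} to unique continuation. Those solutions change sign and need three dimensions, whereas ours is nonnegative and planar.

For Sobolev exponents the weight may oscillate wildly on every ball, but it is nearly constant on most small spheres. We therefore run De Giorgi's iteration using only those spheres. The idea of adapting cut-off functions to good spheres is due to Bella and Sch\"affner \cite{BS}, and the role of $q>n-1$ is the same as in the theory of monotone Sobolev functions \cite{Ma}. We then transport positivity along curves on which a maximal function of $Dp$ is integrable.

Section \ref{s:n} contains the preliminaries and the counterexamples. The theorems are proved in Section \ref{s:m}. The iteration on spheres, stated as Lemma \ref{spheres}, is carried out in the appendix.

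\section{Notations and Preliminaries}\label{s:n}

We write $B_r(x)$ for a ball and $S_r(x)$ for its boundary, and omit the center when it is the origin. Lebesgue measure is $|\cdot|$ and surface measure is $\Hm$. Suprema, infima and oscillations are essential ones, and inequalities for $u$ are understood almost everywhere. The letters $C$ and $c$ denote positive constants that may change from line to line.

\begin{dfn}
Let $W^{1,p(\cdot)}_{\rm loc}(\Omega)$ consist of the functions $u\in W^{1,1}_{\rm loc}(\Omega)$ with $|u|^{p}+|Du|^{p}\in L^1_{\rm loc}(\Omega)$. Such a function is a supersolution of \eqref{maineq} if
\[
\int_\Omega\A(x,Du)\cdot D\varphi\,dx\ge0
\]
for every nonnegative $\varphi\in W^{1,p(\cdot)}_{\rm loc}(\Omega)$ with compact support. It is a solution if equality holds for every such $\varphi$.
\end{dfn}

Two invariances will be used. If $u$ is a solution or a supersolution, then
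\begin{equation}\label{scaling}
x\mapsto u(y+rx)/r
\end{equation}
is one for $\A(y+rx,\xi)$, with exponent $p(y+rx)$. For $r\le1$ this exponent retains the modulus $\omega$. If $u$ is a solution and $a\in\R$, then $a+u$ and $a-u$ solve equations with the same $p$ and $\Lambda$.

\begin{lemma}\label{cacc}
Let $u\ge0$ be a supersolution in $\Omega$ and let $k>0$.
\begin{enumerate}[(i)]
\item If $0\le\zeta\le1$ is Lipschitz with compact support in $\Omega$, then
\[
\int_{\{u<k\}}|Du|^{p}\zeta^{p^+}dx\le C(p^\pm,\Lambda)\int_{\{u<k\}}(k|D\zeta|)^{p}\,dx .
\]
\item If $U\Subset\Omega$ is a ball or a cube and $u\ge k$ in a neighborhood of $\partial U$, then $u\ge k$ in $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Testing with $(k-u)_+\zeta^{p^+}$ bounds the left side of (i) by
\[
\Lambda p^+\int_{\{u<k\}}|Du|^{p-1}\zeta^{p^+-1}k|D\zeta|\,dx .
\]
Now use Young's inequality and $(p^+-1)p/(p-1)\ge p^+$. For (ii), take $\zeta=1$ on $U$ with $D\zeta$ supported in the given neighborhood. Then $(k-u)_+$ is constant in $U$, and it vanishes near $\partial U$.
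\end{proof}

We also need the Sobolev--Poincar\'e inequality on spheres. Let $2\le\rho\le4$ and $1\le s\le p^+$. If $f\in W^{1,s}(S_\rho)$ is bounded, nonnegative and vanishes on a set of measure at least $\delta$, then
\begin{equation}\label{sobolev}
\|f\|_{L^{sn/(n-1)}(S_\rho)}\le C(n,p^+,\delta)\,\|Df\|_{L^s(S_\rho)} .
\end{equation}
The case $s=1$ is standard. The general case follows by applying it to $f^s$ and using H\"older's inequality.

\subsection*{Example}
Both counterexamples come from one construction. Let $d\in\{1,n-1\}$, and set
\[
\rho(x)=x_n\ \text{ if } d=1,\qquad \rho(x)=(x_2^2+\dots+x_n^2)^{1/2}\ \text{ if } d\ge2 .
\]
Let $(\ell_j)$ be a nonincreasing summable sequence with $\ell_j\ge2^{-j}$. If $d\ge2$, take $\ell_j=2^{-j}$. Put $\rho_j=\sum_{i\ge j}\ell_i$, and call $\{\rho_{j+1}\le\rho\le\rho_j\}$ the $j$-th layer.

\begin{prop}\label{example}
Let $p_0\in(1,\infty)$. There is $C_*=C_*(n,p_0)$ such that, for every large $j_0$, there are an exponent $p$ and a function $u\in C^\infty(B)$ in the ball $B=B_{\rho_{j_0}}$ with the following properties.
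\begin{enumerate}[(a)]
\item $u$ solves \eqref{plap}, $u>0$ where $\rho>0$, and $u=0$ where $\rho\le0$.
\item $p=p_0$ where $\rho\le0$, $p$ is smooth where $\rho>0$, and in the $j$-th layer
\[
|p-p_0|\le\frac{C_*}{j},\qquad |Dp|\le\frac{C_*}{j\ell_j}.
\]
\item If $\omega$ is a modulus with $\omega(\ell_j)\ge1/j$ for all $j\ge j_0$, then $p$ has modulus $C_*\omega$.
\end{enumerate}
\end{prop}

\begin{proof}
Constants in this proof depend only on $n$ and $p_0$. We take $j_0$ so large that $\rho_{j_0}\le1/2$.

Fix a smooth function $\psi:\R\to[-1,1]$ which vanishes near $0$, equals $1$ on $[1/8,3/8]$, and satisfies $\psi(s+1/2)=-\psi(s)$. Let $\theta=(p_0-1)^{-1/2}$. For large $j$ choose $L_j>1$ such that
\[
\theta\ell_j\int_0^1L_j^{\psi(s)}\,ds=2j+1 .
\]
The integral is at least $L_j/4$. Hence $L_j\le Cj/\ell_j$, and $\log L_j\le Cj$ because $\ell_j\ge2^{-j}$. Define
\[
g(\rho)=\theta\,L_j^{\psi((\rho_j-\rho)/\ell_j)}\qquad\text{for }\rho_{j+1}\le\rho\le\rho_j .
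\]
This is a smooth positive function on $(0,\rho_{j_0}]$. In the $j$-th layer it satisfies
\begin{equation}\label{gbounds}
|\log g|\le Cj,\qquad g+\frac1g+\frac{|g'|}{g}\le\frac{Cj}{\ell_j}.
\end{equation}
Set
\[
F(\rho)=j_0^2+\int_\rho^{\rho_{j_0}}g,\qquad G(\rho)=(p_0-1)j_0^2+\int_\rho^{\rho_{j_0}}\frac1g .
\]
The integral of $g$ over $[\rho_{j+1},\rho_j]$ is $2j+1$. By the symmetry of $\psi$, the integral of $1/g$ is $\theta^{-2}(2j+1)$. Therefore
\begin{equation}\label{FG}
F(\rho_j)=j^2,\qquad G(\rho_j)=(p_0-1)j^2 .
\end{equation}

In $B\cap\{\rho>0\}$ define a function and a vector field by
\[
u=e^{x_1-F(\rho)},\qquad V=\rho^{1-d}e^{-x_1-G(\rho)}\Big(\frac{e_1}{g}+D\rho\Big).
\]
Since $Du=u(e_1+gD\rho)$, the field $V$ is a positive multiple of $Du$. Since $\D(\rho^{1-d}D\rho)=0$ and $G'=-1/g$,
\[
\D V=\rho^{1-d}e^{-x_1-G}\Big(-\frac1g-G'\Big)=0 .
\]

It remains to choose $p$ so that $|V|=|Du|^{p-1}$. Put
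\begin{align*}
a&=-\log|Du|=F-x_1-\tfrac12\log(1+g^2),\\
b&=-\log|V|=G+x_1+(d-1)\log\rho-\tfrac12\log(1+g^{-2}).
\end{align*}
If $d\ge2$, then $\ell_j\le\rho\le2\ell_j$ in the $j$-th layer. So in both cases \eqref{gbounds} and \eqref{FG} give, in that layer,
\[
|a-j^2|+|b-(p_0-1)j^2|\le Cj,\qquad |Da|+|Db|\le\frac{Cj}{\ell_j}.
\]
For $j_0$ large we may therefore define
\[
p=1+\frac ba\ \text{ where }\rho>0,\qquad p=p_0\ \text{ where }\rho\le0 .
\]
Then (b) holds, $p$ satisfies (A1), and $V=|Du|^{p-2}Du$.

In the $j$-th layer, the derivatives of $u$ and $V$ of order $k$ are bounded by $C_k^{\,j}e^{-cj^2}$, while $\rho\ge2^{-j}$. Thus they tend to zero faster than any power of $\rho$. Extended by zero, $u$ and $V$ are smooth in $B$. The identities $V=|Du|^{p-2}Du$ and $\D V=0$ then hold throughout $B$. This proves (a).

For (c), let $x,y\in B$ and $r=|x-y|>0$. Let $i\ge j_0$ be the first index with $\ell_i\le r$. On the convex set $B\cap\{\rho\le\rho_i\}$ we have
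\[
|p-p_0|\le C/i\le C\omega(\ell_i)\le C\omega(r).
\]
In the layers with $j<i$, the concavity of $\omega$ gives $|Dp|\le C\omega(\ell_j)/\ell_j\le C\omega(r)/r$. Following the segment from $x$ to $y$, we obtain $|p(x)-p(y)|\le C\omega(r)$.
\end{proof}

\section{Proof of the Main Theorems}\label{s:m}

Our basic estimate uses the exponent only on a family of concentric spheres. Its proof is in Section \ref{app}.

\begin{lemma}\label{spheres}
Let $\delta\in(0,1)$ and $\Theta\ge1$. There are $\ve_0,c\in(0,1)$, depending only on $n,p^\pm,\Lambda,\delta,\Theta$, with the following property. Let $u\ge0$ be a supersolution in a neighborhood of $\overline B_{4R}(y)$, let $t>0$, and let $E\subset(2R,4R)$ be measurable with $|E|\ge\delta R$. Assume that
\begin{enumerate}[(a)]
\item $\Hm(S_\rho(y)\cap\{u\ge t\})\ge\delta R^{n-1}$ for $\rho\in E$;
\item the oscillation $\vt$ of $p$ on $\{x:|x-y|\in E\}$ satisfies $\vt\le\ve_0$ and $\vt\,|\log(t/R)|\le\Theta$.
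\end{enumerate}
Then $u\ge ct$ in $B_{2R}(y)$.
\end{lemma}

From now on $p$ is defined in $Q_2$, and we are in one of two cases:
\begin{enumerate}
\item[(M)] $p$ has modulus $\omega$;
\item[(S)] $p\in W^{1,q}(Q_2)$ with $q>n-1$. In this case we fix $q_1=(n-1+q)/2$.
\end{enumerate}
For $x\in\overline Q_{3/2}$ and $0<R\le1/20$ define
\[
\vt(x,R)=\omega(R)\ \text{ in case (M)},\qquad
\vt(x,R)=R\Big(R^{-n}\int_{B_{7R}(x)}|Dp|^{q_1}\Big)^{1/q_1}\ \text{ in case (S)}.
\]

\begin{lemma}\label{doubling}
For every $\Theta\ge1$ there are $\ve_1\in(0,1)$ and $K\ge1$, depending on $\Theta$ and universal quantities, such that the following holds. Let $u\ge0$ be a supersolution in $B_{8R}(x)$ with $|\{u\ge t\}\cap B_R(x)|\ge\frac12|B_R|$. If
\begin{equation}\label{admissible}
\vt(x,R)\le\ve_1\qquad\text{and}\qquad\vt(x,R)\,|\log(t/R)|\le\Theta,
\end{equation}
then $u\ge e^{-K}t$ in $B_{2R}(x)$.
\end{lemma}

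\begin{proof}
Let $|y-x|=3R$, so that $B_R(x)\subset B_{4R}(y)\setminus B_{2R}(y)$. By integration in polar coordinates there is $\delta=\delta(n)$ such that the radii $\rho\in(2R,4R)$ satisfying (a) of Lemma \ref{spheres} form a set $E'$ with $|E'|\ge2\delta R$.

In case (M) put $E=E'$. The oscillation of $p$ on the corresponding spheres is at most $\omega(8R)\le8\vt(x,R)$.

In case (S), Chebyshev's inequality allows us to remove from $E'$ a set of measure at most $\delta R$ so that, for the remaining radii $\rho\in E$, we have $p\in W^{1,q_1}(S_\rho(y))$ and
\[
R\Big(R^{1-n}\int_{S_\rho(y)}|Dp|^{q_1}\,d\Hm\Big)^{1/q_1}\le C\vt(x,R).
\]
As $q_1>n-1$, Morrey's inequality bounds the oscillation of $p$ on each of these spheres by $C\vt(x,R)$. The mean values of $p$ on any two of them differ by at most
\[
CR^{1-n}\int_{B_{7R}(x)}|Dp|\le C\vt(x,R).
\]
So the oscillation of $p$ on their union is at most $C\vt(x,R)$.

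In both cases Lemma \ref{spheres}, with $C\Theta$ in place of $\Theta$, gives $u\ge ct$ in $B_{2R}(y)$ provided $\ve_1$ is small. As $y$ varies, these balls cover $\{z:R<|z-x|<5R\}$. Lemma \ref{cacc}(ii) completes the proof.
\end{proof}

The next lemma turns a large value of a solution into a lower bound on a ball.

\begin{lemma}\label{start}
Let $u$ be a solution in $Q_2$ with $0\le u\le1$, let $x_0\in\overline Q_{3/2}$, and let $M\in(0,1]$. Suppose that for all $R\le1/20$,
\[
\vt(x_0,R)\log(e/R)\le\Theta\qquad\text{and}\qquad\sup_{B_R(x_0)}u\ge\tfrac34M .
\]
Then $u\ge e^{-w}$ in $B_{e^{-w}}(x_0)$ for every $w\ge C\log(e/M)$, where $C$ depends on $\Theta$ and universal quantities.
\end{lemma}

\begin{proof}
Let $o(R)=\osc_{B_R(x_0)}u$. For $R$ below a constant $R_1$ we have $\vt(x_0,R)\le\ve_1$. Fix such an $R$, suppose that $o(8R)\ge2R$, and put $t=o(8R)/2$. Then $R\le t\le1$, so \eqref{admissible} holds. One of the functions
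\[
u-\inf_{B_{8R}(x_0)}u,\qquad \sup_{B_{8R}(x_0)}u-u
\]
is at least $t$ on half of $B_R(x_0)$, and we apply Lemma \ref{doubling} to it. Including the case $o(8R)<2R$, we get
\[
o(R)\le\max\big\{(1-e^{-K}/2)\,o(8R),\,2R\big\}.
\]
Iteration gives $o(R)\le CR^\alpha$ for some $\alpha>0$. Hence $u\ge M/2$ in $B_R(x_0)$ as soon as $R\le cM^{1/\alpha}$.
\end{proof}

We now transport a lower bound across the cube, first in case (M). The function $r(w)$ in \eqref{phiomega} is positive and nonincreasing. Concavity gives $\omega(r)\ge r\omega(1)$ for $r\le1$, and hence
\begin{equation}\label{wr}
w\,r(w)\le1/\omega(1).
\end{equation}

\begin{lemma}\label{chainM}
Assume (M). There are universal constants $w_*$ and $C$ with the following property. Let $u\ge0$ be a supersolution in $Q_2$ with $u\ge e^{-w_0}$ in $B_{e^{-w_0}}(x_0)$, where $x_0\in\overline Q_1$ and $w_0\ge w_*$. Write $\inf_{Q_1}u=e^{-w}$, with $w=\infty$ allowed. If $w>w_0$, then
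\[
\int_{w_0}^{w}r(v)\,dv\le C .
\]
\end{lemma}

\begin{proof}
If $R\le r(v)$, then $\omega(R)\le1/v$, and \eqref{logH} gives
\[
\omega(R)\,|\log(e^{-v}/R)|\le1+\omega(R)\log(1/R)\le\Theta
\]
with $\Theta$ universal. Take $w_*\ge2$ so large that $1/w_*\le\ve_1$ and $r(w_*)\le1/20$. Then Lemma \ref{doubling} applies at every point of $\overline Q_1$, with $t=e^{-v}$, whenever $v\ge w_*$ and $R\le r(v)$.

First we enlarge the initial ball. We apply the lemma at $x_0$ with $R=2^le^{-w_0}$ and $v=w_0+Kl$, for $l=0,1,\dots$, as long as $R\le r(v)$. This stops at some $l\le2w_0$. Consequently
\[
u\ge e^{-w_1}\ \text{ in }B_{r(w_1)}(x_0),\qquad w_1=(1+2K)w_0 .
\]
By \eqref{wr}, $\int_{w_0}^{w_1}r\le2Kw_0\,r(w_0)\le C$.

Next put $w_{i+1}=w_i+K$. If $x\in\overline Q_1$ and $u\ge e^{-w_i}$ in $B_{r(w_i)}(x)$, then the lemma gives $u\ge e^{-w_{i+1}}$ in $B_{r(w_{i+1})}(x')$ for every $x'$ with $|x'-x|\le r(w_i)$. We move in this way along the segments in $\overline Q_1$ that start at $x_0$. It follows that $u\ge e^{-w_i}$ in all of $Q_1$ once $\sum_{1\le l<i}r(w_l)\ge2\sqrt n$. Thus this sum is less than $2\sqrt n$ whenever $w_i<w$. If $w>w_1$, we conclude that $\int_{w_1}^wr\le K(2\sqrt n+1)$.
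\end{proof}

In case (S) let $\mathcal M$ be the Hardy--Littlewood maximal operator, and put
\[
h=1+\big(\mathcal M(|Dp|^{q_1}\mathbf 1_{Q_2})\big)^{1/q_1},\qquad\beta=q/q_1>1 .
\]
The function $h$ is lower semicontinuous, and $\|h\|_{L^q(Q_2)}\le C$ by the maximal theorem. Moreover,
\begin{equation}\label{thetah}
\vt(x,R)\le CR\,h(y)\qquad\text{whenever }|y-x|\le R .
\end{equation}

\begin{lemma}\label{chainS}
Assume (S) and let $A\ge1$. There are $w_*$ and $C$, depending on $A$ and universal quantities, with the following property. Let $\gamma:[0,L]\to\overline Q_{3/2}$ be a polygonal path, parametrized by arc length, with $\int_\gamma h^\beta\le A$. Let $u\ge0$ be a supersolution in $Q_2$ with $u\ge e^{-w_0}$ in $B_{e^{-w_0}}(\gamma(0))$, where $w_0\ge w_*$. Then $u\ge e^{-Cw_0}$ in a neighborhood of $\gamma(L)$.
\end{lemma}

\begin{proof}
We write $h$ for $h\circ\gamma$. Let $\ve_1$ and $K$ be given by Lemma \ref{doubling} with $\Theta=1$, and let $\ve\le1/20$ be a small universal constant. We construct numbers $\sigma_i$, $r_i$, $w_i$ such that
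\begin{equation}\label{state}
u\ge e^{-w_i}\ \text{ in }B_{r_i}(\gamma(\sigma_i)),\qquad r_i\ge e^{-w_i},\qquad w_i\ge w_0 .
\end{equation}
We begin with $\sigma_0=0$ and $r_0=e^{-w_0}$, and we stop as soon as $\sigma_i+r_i>L$.

Suppose that $\sigma_i+r_i\le L$. Let $R_i$ be the largest number in $(0,L-\sigma_i]$ with
\begin{equation}\label{arc}
\int_{\sigma_i}^{\sigma_i+R_i}h\le\frac{\ve}{w_i}.
\end{equation}
Since $h\ge1$, we have $R_i\le\ve/w_i$. Either $R_i=L-\sigma_i\ge r_i$, or equality holds in \eqref{arc}. In the second case H\"older's inequality gives $\ve/w_i\le A^{1/\beta}R_i^{1-1/\beta}$. So in both cases $R_i\ge e^{-w_i}$, if $w_*$ is large. Averaging \eqref{thetah} along the path, we get
\[
\vt(\gamma(\sigma_i),R)\le C\int_{\sigma_i}^{\sigma_i+R}h\le\frac{C\ve}{w_i}\qquad\text{for all }R\le R_i .
\]

Let $N_i\ge1$ be the least integer with $2^{1-N_i}R_i\le r_i$. Then
\[
N_i\le2+\log_2^+(R_i/r_i)\le4w_i .
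\]
We apply Lemma \ref{doubling} at $\gamma(\sigma_i)$ successively with the radii $2^{1-N_i}R_i,\dots,R_i/2,R_i$. These radii lie in $[e^{-w_i}/2,1]$, and the levels lie in $[e^{-5Kw_i},1]$. Hence $|\log(t/R)|\le7Kw_i$ at each application, and \eqref{admissible} holds if $\ve$ is small. We obtain $u\ge e^{-w_i-KN_i}$ in $B_{2R_i}(\gamma(\sigma_i))$. So \eqref{state} holds for
\[
\sigma_{i+1}=\sigma_i+R_i,\qquad r_{i+1}=R_i,\qquad w_{i+1}=w_i+KN_i .
\]

It remains to bound $w_i$. Clearly $w_1\le5Kw_0$. If step $i\ge1$ is carried out, then equality held in \eqref{arc} at step $i-1$. Let $\bar h\ge1$ be the mean of $h$ on $[\sigma_{i-1},\sigma_i]$. Then
\[
R_i\le\frac{\ve}{w_{i-1}}=R_{i-1}\bar h=r_i\bar h,
\]
and so $N_i\le2+\log_2\bar h\le C\bar h^{\beta-1}$. By Jensen's inequality,
\[
\log\frac{w_{i+1}}{w_i}\le\frac{KN_i}{w_{i-1}}\le\frac C\ve\,R_{i-1}\bar h^\beta\le\frac C\ve\int_{\sigma_{i-1}}^{\sigma_i}h^\beta .
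\]
Summing gives $w_i\le Cw_0$ for all $i$. In particular $R_i\ge e^{-Cw_0}$, so the construction stops. The last ball contains $\gamma(L)$.
\end{proof}

For $q\le n$ there may be points that no path with $\int_\gamma h^\beta<\infty$ can reach. However, such points can be enclosed in a good cube.

\begin{lemma}\label{cube}
Assume (S). There are $\rho\in(1,3/2)$ and a universal constant $C$ such that
\begin{enumerate}[(i)]
\item $\vt(x,R)\le CR^{1-(n-1)/q}$ for all $x\in\partial Q_\rho$ and $R\le1/20$;
\item any two points of $\partial Q_\rho$ are joined by a polygonal path $\gamma\subset\partial Q_\rho$ with $\int_\gamma h^\beta\le C$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Fubini's theorem we can choose $\rho$ with $\int_{\partial Q_\rho}h^q\,d\Hm\le C$. For $x\in\partial Q_\rho$, there is then $y\in\partial Q_\rho\cap B_R(x)$ with $h(y)\le CR^{-(n-1)/q}$. So (i) follows from \eqref{thetah}.

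Let $\Gamma$ be a closed face of $Q_\rho$ and let $y\in\Gamma$. Polar coordinates in $\Gamma$ and H\"older's inequality give
\[
\int_\Gamma\Big(\int_{[y,z]}h^\beta\Big)d\Hm(z)\le C\int_\Gamma\frac{h(\xi)^\beta}{|\xi-y|^{n-2}}\,d\Hm(\xi)\le C\|h^\beta\|_{L^{q_1}(\Gamma)}\le C .
\]
Here we used $q_1>n-1$ and $\beta q_1=q$. Hence for $y,y'\in\Gamma$ there is $z\in\Gamma$ such that the integral of $h^\beta$ over $[y,z]\cup[z,y']$ is at most $C$. Any two points of $\partial Q_\rho$ can be joined through at most three faces, which proves (ii).
\end{proof}

We are now ready to prove the theorems.

\begin{proof}[Proof of Theorem \ref{thm:har}]
We may assume $M>0$.

(i) By compactness there is $x_0\in\overline Q_1$ such that $\sup u\ge\frac34M$ on every ball about $x_0$. By \eqref{logH}, Lemma \ref{start} applies at $x_0$. So Lemma \ref{chainM} applies with $w_0=C\log(e/M)$, where $C$ is large and universal. By \eqref{wr}, the integral of $r$ between $\log(e/M)$ and $w_0$ is bounded by a universal constant. Since $r\le1$, we conclude that
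\[
\int_m^M\frac{dt}{\phi_\omega(t)}=\int_{\log(e/M)}^{\log(e/m)}r(w)\,dw\le C .
\]

(ii) Let $Q_\rho$ be the cube of Lemma \ref{cube}. There is $x_0\in\partial Q_\rho$ such that $\sup u\ge\frac34M$ on every ball about $x_0$. Indeed, otherwise $u\le\frac34M$ near $\partial Q_\rho$, and Lemma \ref{cacc}(ii) applied to $1-u$ would give $u\le\frac34M$ in $Q_1$.

By Lemma \ref{cube}(i) and Lemma \ref{start}, $u\ge e^{-w_0}$ in $B_{e^{-w_0}}(x_0)$, where $w_0=C\log(e/M)$. By Lemma \ref{cube}(ii) and Lemma \ref{chainS}, $u\ge e^{-Cw_0}$ in a neighborhood of $\partial Q_\rho$. Lemma \ref{cacc}(ii) now gives $m\ge(M/e)^C$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:mod}(i) and \ref{thm:sob}(i)]
By the scaling \eqref{scaling} and the connectedness of $\Omega$, it suffices to prove the following claim. If $u\ge0$ is a supersolution in $Q_2$ which does not vanish identically in $Q_1$, then $\inf_{Q_1}u>0$.

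Choose $t>0$ and a density point $x\in Q_1$ of $\{u\ge t\}$. In case (S), choose it with $h(x)<\infty$. By \eqref{logH} or \eqref{thetah}, condition \eqref{admissible} holds for a fixed $\Theta$ and all small $R$. So Lemma \ref{doubling} shows that $u$ is bounded away from zero on a ball $B\subset Q_1$.

In case (M), apply Lemma \ref{chainM} at the center of $B$ with $w_0$ large. By \eqref{osgood} and \eqref{fubini} we have $\int_{w_0}^\infty r=\infty$. Therefore $\inf_{Q_1}u>0$.

In case (S), Fubini's theorem gives a segment parallel to $e_1$, from a point of $B$ to $\partial Q_\rho$, on which $h^\beta$ is integrable. We continue it to an arbitrary point of $\partial Q_\rho$ by Lemma \ref{cube}(ii). All these paths satisfy $\int_\gamma h^\beta\le A$ with the same $A$. By Lemma \ref{chainS}, $u$ is bounded away from zero near $\partial Q_\rho$. By Lemma \ref{cacc}(ii), the same is true in $Q_1$.
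\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:mod}(ii) and \ref{thm:sob}(ii)]
Suppose that \eqref{osgood} fails, and put $\tilde\omega=\omega/C_*$. Choose $j_1$ with $1/j_1<\tilde\omega(1)$. Then
\[
\sum_{j\ge j_1}\tilde\omega^{-1}(1/j)=\int_0^1\#\{j\ge j_1:\tilde\omega(r)<1/j\}\,dr\le\int_0^1\frac{dr}{\tilde\omega(r)}<\infty .
\]
So Proposition \ref{example} applies with $d=1$ and $\ell_j=\tilde\omega^{-1}(1/j)+2^{-j}$ for $j\ge j_1$. By (c), the exponent has modulus $C_*\tilde\omega=\omega$. By (b), $|p-p_0|\le\ve$ if $j_0$ is large. The scaling \eqref{scaling} with $r=\rho_{j_0}$ moves the example to $B_1$.

Now let $n\ge3$, and take $d=n-1$ and $\ell_j=2^{-j}$. Part (c), applied to a modulus equal to $2/\log(e^2/r)$ on $(0,1]$, shows that $p$ is log-H\"older continuous. The $j$-th layer meets $B$ in a set of measure at most $C2^{-j(n-1)}$. Hence (b) gives
\[
\int_B|Dp|^{n-1}\,dx\le C\sum_j j^{-(n-1)}<\infty .
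\]
Since $p$ is bounded and smooth off a line, it belongs to $W^{1,n-1}(B)$. We rescale as before.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:par}]
We use the forward intrinsic Harnack inequality \cite[Theorem 1.2]{AJ}. It provides $C_0>1$ and $c_n\in(0,1]$ with the following property. Suppose that $u(x_0,t_0)>0$ and $\rho\le[C_0(\eta(u(x_0,t_0))+1)]^{-1}$. Then $u\ge u(x_0,t_0)/C_0$ on
\[
\big\{(x,t):|x-x_0|_\infty<c_n\rho/2,\ \ (1-c_n^2/2)\rho^2<t-t_0\le(1-c_n^2/4)\rho^2\big\},
\]
provided that this set and $(x_0+Q_{2\rho})\times(t_0-4\rho^2,t_0]$ lie in $Q_2\times(-4,0]$.

Assume $m<M$. Join a point where $M$ is attained to a point where $m$ is attained by a segment $(x(t),t)$. Its duration is at most $3$, and $|x'(t)|_\infty\le2$. Let $f(t)=u(x(t),t)$. Applying the quoted result with $(1-c_n^2/4)\rho^2=t-t_0$, we find
\[
f(t)\ge f(t_0)/C_0\qquad\text{whenever }f(t_0)>0\text{ and }0\le t-t_0\le c\,\eta(f(t_0))^{-2}.
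\]
Put $M_k=(2C_0)^{-k}M$. For $M_k\ge m$, let $t_k$ be the first time at which $f=M_k$. If $M_{k+1}\ge m$, then $t_{k+1}-t_k\ge c\,\eta(M_k)^{-2}$. For $M_{k+1}\le s\le M_k$ we have $\eta(M_k)\le\Lambda_0\eta(s)\eta(M_k/s)\le C\eta(s)$. Hence
\[
\int_{M_{k+1}}^{M_k}\frac{ds}{s\,\eta(s)^2}\le C(t_{k+1}-t_k).
\]
A last incomplete interval of levels, if there is one, contributes at most $\log(2C_0)$. Summing proves \eqref{parhar}.

Now suppose that $\int_0^1s^{-1}\eta(s)^{-2}ds<\infty$. For $w>0$ put
\[
\bar\eta(w)=\min\{\eta(e^{-w/2}),w\},\qquad k(w)=\frac1{Hw}\int_0^w\bar\eta,\qquad H=8(1+\lambda).
\]
The function $\bar\eta$ is continuous and nondecreasing. Therefore
\[
\frac{\bar\eta(w/2)}{2H}\le k(w)\le\frac{\bar\eta(w)}H,\qquad 0\le k'\le\frac18 .
\]
It follows that $k^{-2}$ is integrable at infinity but not at zero. So $w'=\lambda k(w)^2$ has a positive solution on $(-\infty,0)$ with $w(t)\to\infty$ as $t\to0^-$. With $k=k(w(t))$, define
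\[
u(x,t)=e^{kx_1-w(t)}\ \text{ for }t<0,\qquad u(x,t)=0\ \text{ for }t\ge0 .
\]
In $Q_2$ we have $u\le e^{-3w/4}$ and $k\le w/8$. Thus $u$, $Du$, $D^2u$ and $u_t$ tend to zero uniformly as $t\to0^-$. Also $|Du|=ku\le e^{-w/2}$, so that $\eta(|Du|)\ge Hk$. For $t<0$ we obtain
\[
0\le P^-(D^2u)-u_t=\lambda k^2u\,(2-k'x_1)\le3\lambda k^2u\le\phi(|Du|).
\]
Since $P^+\ge P^-$, both inequalities in \eqref{par} hold.
\end{proof}

\section{Appendix}\label{app}

\begin{proof}[Proof of Lemma \ref{spheres}]
By \eqref{scaling} we may assume $y=0$ and $R=1$, so that $\vt|\log t|\le\Theta$. For $E'\subset E$ write $\Sigma(E')=\{x:|x|\in E'\}$, and let $s=\inf_{\Sigma(E)}p$. We will fix a large integer $J$ and then take
\[
\ve_0=\min\Big\{\frac1{2n},\frac1{J+1}\Big\}.
\]
The constants $C$ below do not depend on $J$. All the levels $k$ that we use lie in $[2^{-J-1}t,t]$, and for them
\begin{equation}\label{freeze}
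e^{-\Theta-1}\le k^{p(x)-s}\le e^{\Theta+1}\qquad\text{on }\Sigma(E).
\end{equation}

\smallskip
\textbf{Step 1: An energy estimate on the good spheres.}
Choose radii $4=\rho_{-1}>\rho_0>\rho_1>\cdots$ such that the sets $E_j=E\cap(\rho_{j+1},\rho_j)$ have measure $2^{-j-3}|E|$ for $j\ge-1$. If $\rho_\infty=\lim\rho_j$, then $E\cap(2,\rho_\infty)$ has measure $|E|/2$.

Let $E'\subset E_j$ with $|E'|\ge|E_j|/2$, and put
\[
\zeta(x)=\frac{|E'\cap(|x|,\infty)|}{|E'|}.
\]
This function is Lipschitz, equals $1$ in $B_{\rho_{j+1}}$, and satisfies $|D\zeta|=|E'|^{-1}\mathbf 1_{\Sigma(E')}$. Lemma \ref{cacc}(i) and \eqref{freeze} give
\begin{equation}\label{energy}
\int_{B_{\rho_{j+1}}\cap\{u<k\}}|Du|^p\,dx\le C^{j+2}k^s\,|\Sigma(E')\cap\{u<k\}| .
\end{equation}
On $\Sigma(E)$ we have $s\le p\le s+\vt$. Hence $|\xi|^s\le\tau^s+\tau^{-\vt}|\xi|^{p}$ for every $\xi$ and every $\tau\in(0,1]$. We take $\xi=Du/k$ and use \eqref{freeze} again. Since $\Sigma(E_{j+1})\subset B_{\rho_{j+1}}$, this yields
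\begin{equation}\label{energy2}
\int_{\Sigma(E_{j+1})\cap\{u<k\}}\Big|\frac{Du}{k}\Big|^s dx\le C\tau^s+C^{j+2}\tau^{-\vt}\,|\Sigma(E')\cap\{u<k\}| .
\end{equation}

\smallskip
\textbf{Step 2: A low level set is small.}
Take $j=-1$, $E'=E_{-1}$ and $\tau=1$ in \eqref{energy2}. Since $p^-\le s$, we get
\begin{equation}\label{energy3}
\int_{\Sigma(E_0)\cap\{u<k\}}|Du/k|^{p^-}dx\le C .
\end{equation}
For almost every $\rho\in E_0$, the function $f=\min\{(1-u/k)_+,1/2\}$ belongs to $W^{1,1}(S_\rho)$. By (a), it vanishes on a set of measure at least $\delta$. So \eqref{sobolev} with exponent $1$ gives
\[
\Hm(S_\rho\cap\{u<k/2\})\le C\int_{S_\rho\cap\{k/2\le u<k\}}|Du/k|\,d\Hm .
\]
Let $a_i=|\Sigma(E_0)\cap\{u<2^{-i}t\}|$. We take $k=2^{-i}t$, integrate over $\rho\in E_0$, and use H\"older's inequality with \eqref{energy3}. The result is
\[
a_J\le a_{i+1}\le C(a_i-a_{i+1})^{1-1/p^-}\qquad(0\le i<J).
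\]
Raising to the power $p^-/(p^--1)$ and summing over $i$, we obtain $a_J\le CJ^{-(1-1/p^-)}$.

\smallskip
\textbf{Step 3: The iteration.}
Put
\[
k_j=2^{-J-1}t\,(1+2^{-j}),\qquad A_j(\rho)=\Hm(S_\rho\cap\{u<k_j\}),\qquad\mu=\frac1{2(n-1)} .
\]
With constants $C_1,C_2$ independent of $J$, define
\[
Y_0=C_1J^{-(1-1/p^-)},\qquad Y_{j+1}=C_2^{\,j+1}Y_j^{1+\mu}.
\]
For $J$ large, all $Y_j$ are at most $1$ and $Y_j\to0$ faster than any geometric sequence. We claim that, for suitable $C_1$ and $C_2$, there are sets $E_j'\subset E_j$ with
\begin{equation}\label{claim}
|E_j'|\ge|E_j|/2\qquad\text{and}\qquad A_j\le Y_j\ \text{ on }E_j' .
\end{equation}

For $j=0$ this follows from Step 2 and Chebyshev's inequality. Suppose that \eqref{claim} holds for some $j$. Apply \eqref{energy2} with $E'=E_j'$, $k=k_j$ and $\tau=Y_j$. By Chebyshev's inequality there is $E_{j+1}'\subset E_{j+1}$, of at least half its measure, such that $f=(1-u/k_j)_+$ belongs to $W^{1,s}(S_\rho)$ and
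\[
\int_{S_\rho}|Df|^s\,d\Hm\le C^{j+1}Y_j^{1-\vt}\qquad\text{for }\rho\in E_{j+1}' .
\]
The function $f$ vanishes where $u\ge t$, and $f\ge2^{-j-2}$ where $u<k_{j+1}$. By (a) and \eqref{sobolev},
\[
A_{j+1}(\rho)^{(n-1)/n}\le C^{j+1}Y_j^{1-\vt}\qquad\text{for }\rho\in E_{j+1}' .
\]
Since $\vt\le1/(2n)$, we have $(1-\vt)n/(n-1)\ge1+\mu$. This proves \eqref{claim} for $j+1$, with $C_2$ independent of $J$. We now fix $J$, and with it $\ve_0$.

\smallskip
\textbf{Step 4: Conclusion.}
Let $k_\infty=2^{-J-1}t$. By \eqref{energy} and \eqref{claim},
\[
\int_{B_{\rho_\infty}\cap\{u<k_\infty\}}|Du|^p\,dx\le C^{j+2}t^sY_j\longrightarrow0\qquad\text{as }j\to\infty .
\]
Hence $(k_\infty-u)_+$ is constant in $B_{\rho_\infty}$. The set $E\cap(2,\rho_\infty)$ has positive measure, so by (a) this function vanishes on a subset of $B_{\rho_\infty}$ of positive measure. Therefore $u\ge2^{-J-1}t$ in $B_{\rho_\infty}\supset B_2$.
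\end{proof}

\end{document}
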